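\documentclass[aps,pre,onecolumn,notitlepage,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Exact fractal dimension of Schramm-Loewner evolution in Henon-percolation landscapes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The trace of Schramm-Loewner evolution (SLE$_\kappa$) can be generated by a Langevin equation, and an environment can be modeled by adding a force to that equation. Najafi, Tizdast and Cheraghalizadeh added a random Henon force of strength $z$ on a lattice of spacing $a$, and reported from simulations that the fractal dimension obeys $D_F(z)-D_F(0)\sim z^2$. We determine the dimension of the continuum model rigorously and show that this law does not hold. For every $\kappa$, every $z$ and every realization of the landscape, the Hausdorff and box dimensions of the trace are almost surely $d=\min(2,1+\kappa/8)$. The mean number of $\eps$-boxes that meet the trace lies between two constant multiples of $\eps^{-d}$. These results hold for a general class of bounded forces, which need be neither holomorphic nor continuous. The Henon force does break conformal symmetry, but at large distances: it confines the trace for all times to a strip of height at most $a+20/(3za)$. For $\kappa\le4$, ordinary SLE is recovered on scales much smaller than $1/(za)$.
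\end{abstract}

\maketitle

\section{Introduction}

Schramm-Loewner evolution (SLE) describes conformally invariant planar interfaces by one parameter, the diffusivity $\kappa$~\cite{Schramm,Cardy}. It is the scaling limit of loop-erased random walk~\cite{LSW} and of critical percolation interfaces~\cite{Smirnov}, and it has been tested numerically on disordered systems such as watersheds~\cite{Daryaei} and the random field Ising model~\cite{Stevenson}. A basic test is the fractal dimension,
\begin{equation}
d=\min(2,1+\kappa/8).
\label{Eq:d}
\end{equation}
The upper bound in this formula is due to Rohde and Schramm~\cite{RS}, and the lower bound to Beffara~\cite{Beffara}. Later refinements include the existence of the Minkowski content~\cite{LR} and a uniform dimension theorem~\cite{ZhanUniform}.

Does an imperfect host change Eq.~(\ref{Eq:d})? Najafi, Tizdast and Cheraghalizadeh~\cite{NTC} studied this question by placing a Henon scatterer in each cell of a square lattice and adding its force, multiplied by a coupling $z$, to the Langevin equation of the trace. For $\kappa=2,\frac83,3,4$ their box counts gave $D_F(z)-D_F(0)\sim z^2$. Their fits of the left passage probability moved in the opposite direction, and they inferred from this mismatch that conformal symmetry is lost.

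The closest rigorous results that we know concern perturbations under which the flow stays conformal. These include general holomorphic slit flows, which are locally equivalent to SLE~\cite{ITV,Tochin}, and semimartingale driving functions~\cite{MSY}. First variations of a Loewner chain under quasiconformal deformation are also known~\cite{SW,HJ}, but they do not give dimensions. The Henon force is not holomorphic, and it jumps across cell edges. It also has a vertical component while the noise is horizontal, so Girsanov's theorem cannot remove it.

In this paper we prove that Eq.~(\ref{Eq:d}) holds for the model of Ref.~\cite{NTC} at every coupling and every $\kappa$, with box counts that are sharp up to constants (Theorem~\ref{Th:dim}). The upper bound comes from a correction of the SLE Green's function which absorbs the force and its jumps. For the lower bound we map a subset of positive Minkowski content of an ordinary SLE curve into the perturbed trace, shrinking distances by at most a constant factor. We also prove the loss of conformal symmetry proposed in Ref.~\cite{NTC}, and find the length at which it occurs (Theorem~\ref{Th:cross}).

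Section~\ref{SEC:SLE} collects the facts that we need about SLE. The model is defined in Sec.~\ref{SEC:model}. Section~\ref{SEC:details} contains the estimates, from which the main results are deduced in Sec.~\ref{SEC:results}. Section~\ref{SEC:conc} is the conclusion.

\section{Schramm-Loewner evolution}\label{SEC:SLE}

We reserve $z$ for the coupling and write $w=x+iy$ for points of the upper half plane $\HH$. Let $W$ be a Brownian motion with variance $\kappa t$. Chordal SLE$_\kappa$ is defined by
\begin{equation}
\partial_tg_t(w)=\frac{2}{g_t(w)-W_t},\qquad g_0(w)=w .
\end{equation}
The trajectory $\hat Z_t=\hat X_t+i\hat Y_t=g_t(w)-W_t$ exists until the time $\tau_w$ at which it reaches $0$. The evolution is generated by a continuous curve $\gamma$~\cite{RS,LSW}. For $\kappa\le4$ the curve is simple, and a point of $\overline\HH$ has $\tau_w=t<\infty$ exactly when $w=\gamma(t)$. For $\kappa\ge8$ the curve is space filling, and $\tau_w$ is the time of its first visit to $w$.

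Let $\mu$ be the $d$-dimensional Minkowski content measure on $\gamma$ if $\kappa<8$, and the area measure if $\kappa\ge8$. We use three known facts.
\begin{itemize}
\item[(F1)] Almost surely, $\mu$-almost every $w$ lies in $\HH$ and equals $\gamma(\tau_w)$, and $\mu\{w:\tau_w\in I\}>0$ for every time interval $I$ of positive length.
\item[(F2)] For each compact $D\subset\HH$ and all $\eps>0$,
\[
\EE\,(\mu\otimes\mu)\{(w,w')\in D^2:|w-w'|\le\eps\}\le C_D\,\eps^d .
\]
\item[(F3)] Under the measure $\PP(d\gamma)\mu(dw)$, conditionally on $w$ and up to time $\tau_w$,
\[
d\hat X=(2+\rho)\frac{\hat X}{|\hat Z|^2}dt+\sqrt\kappa\,dB^*,\qquad
d\hat Y=-\frac{2\hat Y}{|\hat Z|^2}dt,
\]
where $B^*$ is a standard Brownian motion and $\rho=\min(\kappa-8,0)$.
\end{itemize}
For $\kappa<8$, (F1) follows from Refs.~\cite{LR,ZhanDecomp}, and (F3) is Zhan's decomposition theorem~\cite{ZhanDecomp}. Fact (F2) follows from the second moment formula in Theorem~1.1 of Ref.~\cite{LR} and the bound $C_D|w-w'|^{d-2}$ on the two-point Green's function~\cite{Beffara,LW}. For $\kappa\ge8$, (F2) and (F3) are immediate, and (F1) follows from the space-filling property, scaling and the Markov property.

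By (F2), the restriction of $\mu$ to any compact subset of $\HH$ almost surely has finite $s$-energy for all $s<d$. Hence $\mu$ has no atoms, and every set of positive $\mu$ measure has Hausdorff dimension at least $d$.

Call a point $w=\gamma(\tau_w)\in\HH$ \emph{regular} if
\begin{equation}
\hat Y_t\ge(\tau_w-t)^{3/5}
\label{Eq:regular}
\end{equation}
for all $t<\tau_w$ sufficiently close to $\tau_w$.

\begin{lemma}\label{L:regular}
Almost surely, $\mu$-almost every point is regular.
\end{lemma}

\begin{proof}
In (F3) use the time $s=\log(\hat Y_0/\hat Y_t)\in[0,\infty)$, so that $ds=2|\hat Z|^{-2}dt$, and put $\sinh\Theta=\hat X/\hat Y$. It\^o's formula gives
\[
d\Theta=-|2-\kappa/4|\tanh\Theta\,ds+\sqrt{\kappa/2}\,d\tilde B_s
\]
with a standard Brownian motion $\tilde B$. The drift points towards zero, so $|\Theta_s|\le|\Theta_0|+\sqrt{2\kappa}\max_{[0,s]}|\tilde B|=o(s)$. Therefore
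\[
\tau_w-t=\frac12\int_s^\infty\hat Y_0^2e^{-2s'}\cosh^2\Theta_{s'}\,ds'=\hat Y_t^{\,2+o(1)},
\]
which implies Eq.~(\ref{Eq:regular}).
\end{proof}

\section{The exploration process in the Henon-percolation lattice}\label{SEC:model}

Divide $\HH$ into open square cells by the lines $x\in a\mathbb Z$ and $y\in a\mathbb Z$, where $0<a\le1$. In Ref.~\cite{NTC} the points of the trace start at the origin and move, with a common noise, according to
\begin{equation}
\dot w=-\frac2w-\sqrt\kappa\,\dot B+b(w).
\label{Eq:Langevin}
\end{equation}
The force is the Henon field
\[
b=z\left[y-y_0+1-r_1(x-x_0)^2-(x-x_0)\right]+iz\left[r_2(x-x_0)-(y-y_0)\right],\qquad z\ge0 .
\]
Each cell has its own random parameters $r_1\in[1.3,1.5]$ and $r_2\in[0.2,0.4]$. We determine the offset $(x_0,y_0)$ from the requirement of Ref.~\cite{NTC} that the center of the cell be a fixed point. In coordinates $(\tilde x,\tilde y)$ measured from the center, this gives
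\begin{equation}
b=z\left[\tilde y-s_\pm\tilde x-r_1\tilde x^2\right]+iz\left[r_2\tilde x-\tilde y\right],
\qquad s_\pm=r_2\pm\sqrt{(1-r_2)^2+4r_1}.
\label{Eq:Henon}
\end{equation}
The plus sign gives a sink and the minus sign a saddle. We fix an arbitrary choice of parameters and signs in all cells. Probabilities refer only to the noise, so all results are quenched.

Since $|s_\pm|<3$, we have $|b|\le3za$. Moreover,
\begin{equation}
\im b\ge0.3\,za\ \text{ on the bottom of each cell},\qquad
\im b\le-0.3\,za\ \text{ on its top}.
\label{Eq:edges}
\end{equation}
More generally, call a field $b$ \emph{admissible} if there are constants $M,L,K$ such that:
\begin{itemize}
\item[(A1)] $|b|\le M$, and $b$ is $L$-Lipschitz in each cell;
\item[(A2)] the boundary values of $\im b$ on the real axis are nonnegative;
\item[(A3)] across each horizontal edge inside $\HH$, the jump $j=b_{\rm above}-b_{\rm below}$ satisfies $|j|\le K\im j$.
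\end{itemize}
There is no further condition on the jumps across vertical edges. By Eq.~(\ref{Eq:edges}), every Henon landscape is admissible with $K=10$. So is every bounded Lipschitz field that satisfies (A2). We take $L\ge M/a$ without loss of generality.

The discontinuous equation is interpreted in the standard sense of Filippov~\cite{Filippov}. Extend $b$ by $b(x+iy)=\re b(x+i0)$ for $y<0$, and let $F(w)$ be the convex hull of the limit values of $b$ at $w$. Inside a cell $F(w)=\{b(w)\}$. Conditions (A1) and (A2) give
\begin{equation}
\im v\ge-Ly\qquad\text{for }v\in F(x+iy),\ y\ge0 .
\label{Eq:inward}
\end{equation}

Fix the observation time $T$ and count time backwards from it. Put $W_t=\sqrt\kappa(B_{T-t}-B_T)$, continued after $T$ with independent increments. Equation~(\ref{Eq:Langevin}) becomes
\begin{equation}
\frac{d}{dt}(Z_t+W_t)=\frac{2}{Z_t}-v_t,\qquad v_t\in F(Z_t).
\label{Eq:flow}
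\end{equation}
A \emph{solution} is a path $Z=X+iY$ avoiding $0$ such that $Z+W$ is locally absolutely continuous and Eq.~(\ref{Eq:flow}) holds for almost every $t$. Solutions exist locally in both time directions, and locally uniform limits of solutions are solutions as long as they avoid $0$~\cite{Filippov}. For increasing $t$, a solution cannot leave $\overline\HH$, since $\dot Y>0$ below the axis. In $\overline\HH$ it satisfies $\dot Y\le LY$ by Eq.~(\ref{Eq:inward}). Thus it stays on the real axis once it arrives there, and a solution in $\HH$ stays in $\HH$ when continued to smaller $t$.

A \emph{particle of age} $\tau\in(0,T]$ is a solution $Z:[0,\tau)\to\HH$ with $Z_t\to0$ as $t\to\tau$. Its \emph{position} is $Z_0$. This is a point released from the origin at time $T-\tau$ in Eq.~(\ref{Eq:Langevin}) and observed at time $T$.

For $\kappa\le4$, which is the range of Ref.~\cite{NTC}, and an interval $I\subset(0,T]$, the \emph{trace} is
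\[
\Gamma(I)=\{\text{positions of all particles with age in }I\}.
\]
All solutions are included, so no uniqueness is assumed for Eq.~(\ref{Eq:Langevin}). For $b=0$ we have $\Gamma(I)=\gamma(I)$; see Refs.~\cite{SM,MSY} for this flow description of SLE. For $4<\kappa<8$, even ordinary SLE swallows open regions at a single time, and these do not belong to the trace. Thus, for $\kappa>4$, we let $\Gamma(I)$ consist of the points every neighborhood of which contains positions of particles with two different ages in $I$. In both cases we write $\Gamma_T=\Gamma((0,T])$.\footnote{The event that particles of a specified kind exist is a projection of a Borel set of paths. It is therefore measurable for the completed Wiener measure.}

Every particle satisfies
\begin{equation}
|Z_t|\le\osc_{[t,t+T]}W+1+2(1+M)T,
\label{Eq:apriori}
\end{equation}
where $\osc$ denotes oscillation. Indeed, $\re(2/Z)$ has the sign of $X$, so integration up to the next zero of $X$ gives $|X_t|\le\osc_{[t,\tau]}W+M(\tau-t)$. Also $|\dot Y|\le2+M$ whenever $Y\ge1$.

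\section{The analytical details}\label{SEC:details}

Throughout this section $b$ is admissible. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\kappa,a,M,L,K,T$ and may change from line to line.

\subsection{Crossing the cell edges}

The noise prevents a solution from spending much time near a vertical edge. We need this for all solutions at once. Bass and Burdzy~\cite{BB} showed that Brownian local time is uniformly bounded over Lipschitz curves. The next lemma is a quantitative form of their result, which we prove for completeness.

\begin{lemma}\label{L:occ}
Almost surely, for each $A>0$ there is $\Lambda<\infty$ with the following property. If $I\subset[0,T]$ is an interval of length $\ell\le1$ and $f:I\to\mathbb R$ has Lipschitz constant at most $A\ell^{-1/2}$, then
\[
\int_I\one\{|W_t-f(t)|\le\delta\}\,dt\le\Lambda\,\ell^{1/3}\delta\qquad\text{for all }\delta>0 .
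\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $A$. First take $I=[0,1]$ and put $\eta=1/100$. Let $O_J(x)$ be the continuous occupation density of $W$ during $J$. There is a random $H\ge1$, with all moments finite, such that every dyadic interval $J\subset[0,1]$ of length $h$ satisfies
\[
\osc_JW\le Hh^{1/2-\eta},\qquad \sup_xO_J(x)\le Hh^{1/2-\eta},\qquad
|O_J(x)-O_J(x')|\le Hh^{1/4}|x-x'|^{1/2-\eta}.
\]
Indeed, the oscillation, the supremum and the H\"older seminorm have all moments~\cite{BY} and scale as $h^{1/2}$, $h^{1/2}$ and $h^{1/4+\eta/2}$. It suffices to sum high moments over $J$.

Call $J$ active if $W(J)\cap f(J)\ne\emptyset$. Let $n_h$ be the number of active dyadic intervals of length $h$, and let $t_J$ be the left endpoint of $J$. An active $J$ has an active ancestor $J'$ of length $h'\in[h^{1/2},2h^{1/2})$, and $|W-f(t_{J'})|\le CHh^{1/2-\eta}$ throughout $J$. The bound on $O_{J'}$ therefore gives
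\[
n_h\le CH^2h^{-1/4-2\eta}\,n_{h'} .
\]
Applying this twice, starting from the trivial bound $n_h\le1/h$, we obtain $n_h\le CH^4h^{-5/8-3\eta}$.

Put $\Sigma_h(f)=\sum_{|J|=h}O_J(f(t_J))$. If $J^+$ denotes the right half of $J$, then
\[
\Sigma_{h/2}(f)-\Sigma_h(f)=\sum_{|J|=h}\left[O_{J^+}(f(t_{J^+}))-O_{J^+}(f(t_J))\right].
\]
Only active intervals contribute, each by at most $CHh^{3/4-\eta}$. The total is at most $CH^5h^{1/8-4\eta}$, which is summable over dyadic $h$. Hence $\Sigma_h(f)\le CH^5$ for all $h$ and $f$. If $Ah\le\delta$, it follows that
\[
\int_0^1\one\{|W-f|\le\delta\}\,dt\le\int_{-2\delta}^{2\delta}\Sigma_h(f+x)\,dx\le CH^5\delta .
\]

By scaling, the bound on a dyadic interval $I$ of length $\ell$ is $CH_I^5\ell^{1/2}\delta$, where $H_I$ has the law of $H$. By the Borel-Cantelli lemma, $H_I^5\ell^{1/6}$ is almost surely bounded over the dyadic intervals that meet $[0,T]$. A general interval is covered by two dyadic intervals of comparable length, to which $f$ is extended by constants.
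\end{proof}

At a horizontal edge the noise does not help, and we use (A3) instead. Let $\chi(y)$ equal $0$ for $y\le a/3$ and $K$ for $y\ge2a/3$, and be linear in between. For two solutions $Z,Z'$ in $\overline\HH$ put
\[
\Delta=Z'-Z,\qquad S=|\Delta|+\chi(Y)\,|\im\Delta| .
\]
Then $|\Delta|\le S\le(1+K)|\Delta|$, and $S=|\Delta|$ when $Z$ is near the origin.

\begin{lemma}\label{L:sep}
There is a constant $C_0$ such that, at almost every time with $S\le|Z|/2$,
\begin{equation}
\dot S\le\left(-\re\frac2{Z^2}+\frac{4S}{|Z|^3}+C_0\right)S+C_0\,\one\{\dist(X,a\mathbb Z)\le S\}.
\label{Eq:sep}
\end{equation}
\end{lemma}

\begin{proof}
We repeatedly use that the derivative of an absolutely continuous function vanishes almost everywhere on a level set. In particular we may assume $\Delta\ne0$. We have
\begin{equation}
\dot\Delta=-\frac{2\Delta}{ZZ'}-(v'-v),\qquad
\left|\frac2{ZZ'}-\frac2{Z^2}\right|\le\frac{4|\Delta|}{|Z|^3}.
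\label{Eq:Delta}
\end{equation}
The weight $\chi$ matters only where $Y\ge a/3$, and there $1/Z$, $1/Z'$ and $\dot Y$ are bounded. So the first term on the right of Eq.~(\ref{Eq:sep}) covers all contributions except that of $v'-v$.

This last contribution is at most $2M(1+K)$, which suffices if $\dist(X,a\mathbb Z)\le S$ or $|\Delta|>a/4$. Assume that neither holds. The two points then lie in the same open column of the lattice.

Suppose $Y<2a/3$, so that both heights are less than $a$. If both are positive, then $|v'-v|\le L|\Delta|$. Otherwise $\chi(Y)=0$, and the force on a solution lying on the real axis is real at almost every time. By Eq.~(\ref{Eq:inward}) we get $-\im\Delta\,\im(v'-v)\le L|\Delta|^2$. Since also $|\re(v'-v)|\le L|\Delta|$, the contribution is at most $2L|\Delta|$.

Suppose $Y\ge2a/3$, so that $\chi(Y)=K$ and both heights are positive. At most one horizontal edge $y=ma$ is involved. In the two adjacent cells write $b=\tilde b+j(x)\one\{y>ma\}$, with $\tilde b$ and $j$ Lipschitz. Then
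\[
v'-v=\vartheta\,j(X)+O(|\Delta|),\qquad \vartheta\in[-1,1],\quad\vartheta\im\Delta\ge0 .
\]
If $\im\Delta\ne0$, the contribution to $\dot S$ is at most $|\vartheta|(|j|-K\im j)+C|\Delta|\le C|\Delta|$. At almost every time with $\im\Delta=0$ we have $\im\dot\Delta=0$. Then $\vartheta\im j=O(|\Delta|)$, and (A3) gives $v'-v=O(|\Delta|)$.
\end{proof}

\begin{lemma}\label{L:lip}
Almost surely, for each $r\in(0,1)$ there is a random $C_r<\infty$ such that any two solutions on $[t_1,t_2]\subset[0,T]$ that stay in $\{w\in\overline\HH:r\le|w|\le1/r\}$ satisfy $|\Delta_{t_2}|\le C_r|\Delta_{t_1}|$.
\end{lemma}

\begin{proof}
With $C$ depending on $r$, we have $\dot S\le CS+C\one\{\dist(X,a\mathbb Z)\le S\}$. This is Lemma~\ref{L:sep} if $S\le r/2$, and otherwise it holds because $\dot S$ is bounded. Only finitely many lines $x=na$ can be nearest to $Z$, and the functions $X+W-na$ are uniformly Lipschitz. On an interval of length $\ell$ starting at $t$, Lemma~\ref{L:occ} gives
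\[
\sup S\le S_t+C(\ell+\Lambda\ell^{1/3})\sup S .
\]
Choose $\ell$ so that the last coefficient is at most $1/2$, and iterate.
\end{proof}

Thus, for increasing $t$, the solution started from $w\in\HH$ is unique path by path; compare Davie's theorem for nondegenerate noise~\cite{Davie}. It is adapted to $W$, because by uniqueness it is the limit of the solutions with mollified $b$. It lives until the time $\tau_*$ at which it first approaches $0$, where $\tau_*=\infty$ if this does not happen by time $T$. Since $W$ is continuous and the drift is bounded away from the origin, it crosses each annulus about $0$ only finitely often. Hence $Z_t\to0$ as $t\to\tau_*$ whenever $\tau_*\le T$.

\subsection{The probability of visiting a small disk}

\begin{lemma}\label{L:one}
Let $\kappa<8$, $w\in\HH$ and $0<\eps\le1$. Then
\begin{equation}
\PP\{\dist(w,\Gamma_T)<\eps\}\le C\left(\frac{\eps}{|w|}\right)^{2-d}(1+|w|)^{-3}.
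\label{Eq:one}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a radius that controls all nearby solutions.}
Put
\[
s(x)=\frac a\pi\sin\frac{\pi x}a,\qquad k(x,R)=\frac{R^2}{(s(x)^2+R^2)^{3/2}} .
\]
Then $\frac13\one\{\dist(x,a\mathbb Z)\le R\}\le Rk\le1$. Let $Z$ be the solution from $w$. Write $Z=re^{i\theta}$ and $q=R/r$, and define the positive adapted process $R$ by
\begin{equation}
\frac{\dot R}{R}=-\re\frac2{Z^2}+\frac{4q}{r^2}+C_0+3C_0\,k(X,R),\qquad R_0=(2+K)\eps .
\label{Eq:R}
\end{equation}
A constant $q_*\le1/2$ will be chosen in Step 4. We may assume $R_0/|w|<q_*$, since otherwise Eq.~(\ref{Eq:one}) is trivial. Let $\sigma$ be the first time before $T\wedge\tau_*$ at which $q=q_*$, with $\sigma=\infty$ if there is none.

Consider a particle $Z'$ of age $\tau$ with $|Z'_0-w|<\eps$. Initially $S<R$. As long as $S\le R$ and $q\le q_*$, Eqs.~(\ref{Eq:sep}) and (\ref{Eq:R}) give
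\[
\frac d{dt}(R-S)\ge\left(-\re\frac2{Z^2}+\frac{4q}{r^2}+C_0\right)(R-S).
\]
Hence $|Z'_t-Z_t|<R_t\le|Z_t|/2$ for $t<\sigma\wedge\tau\wedge\tau_*$. Consequently either
\begin{equation}
\sigma<\tau\quad\text{and}\quad|Z'_\sigma|\ge|Z_\sigma|/2,
\label{Eq:alive}
\end{equation}
or else $\sigma=\infty$ and $\tau=\tau_*$. If $\kappa>4$ and $\dist(w,\Gamma_T)<\eps$, there are such particles with two different ages, so one of them satisfies Eq.~(\ref{Eq:alive}).

\emph{Step 2: the second alternative has probability zero for $\kappa\le4$.}
Put $J_t=\exp(-\int_0^t\re(2/Z^2)\,dt')$. It\^o's formula gives
\begin{equation}
d\left[\log r+\left(1-\frac\kappa4\right)\log J\right]
=-\frac{X}{r^2}\,(dW+\re v\,dt)-\frac{Y\im v}{r^2}\,dt .
\label{Eq:log}
\end{equation}
The integral of the last term is bounded, because the equation for $Y$ gives $\int2Yr^{-2}dt\le Y_0+MT$. By Girsanov's theorem, the first term is the differential of a continuous local martingale on $[0,T\wedge\tau_*)$ under an equivalent measure. So the bracket almost surely does not tend to $-\infty$. On the event $\{\tau_*\le T,\ \sigma=\infty\}$ it would do so, because $R_0J\le R\le q_*r\to0$.

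For every $\kappa<8$, therefore, $\dist(w,\Gamma_T)<\eps$ almost surely implies Eq.~(\ref{Eq:alive}) for some particle. By Eq.~(\ref{Eq:apriori}), this forces $\osc_{[\sigma,\sigma+T]}W\ge|Z_\sigma|/2-C$. The strong Markov property yields
\begin{equation}
\PP\{\dist(w,\Gamma_T)<\eps\}\le C\,\EE\left[(1+|Z_\sigma|^2)^{-2};\ \sigma<\infty\right].
\label{Eq:reduction}
\end{equation}

\emph{Step 3: a strict supersolution without the force.}
The unperturbed part of the generator of $(X,Y,R)$ is
\[
\mathcal L=\frac\kappa2\partial_x^2+\frac{2x}{r^2}\partial_x-\frac{2y}{r^2}\partial_y-\frac{2\cos2\theta}{r^2}R\,\partial_R .
\]
For $m=R^\alpha y^{\alpha'}r^{-p}$, differentiation gives
\begin{equation}
\frac{r^2\mathcal Lm}{m}=\left[\frac\kappa2p(p+1)-2p-2\alpha-2\alpha'\right]\cos^2\theta
+\left[\left(2-\frac\kappa2\right)p+2\alpha-2\alpha'\right]\sin^2\theta .
\label{Eq:monomial}
\end{equation}
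Put $\lambda=2-d=1-\kappa/8$ and $\beta=8/\kappa-1-\lambda>0$. Fix $0<\nu<\min(1,\beta)$ and put $\lambda'=\lambda+\nu$. The function
\[
G=q^\lambda\sin^\beta\theta=R^\lambda y^\beta r^{1-8/\kappa}
\]
satisfies $\mathcal LG=0$. It corresponds to the usual Green's function martingale of SLE~\cite{RS}. Equation~(\ref{Eq:monomial}) also gives
\begin{align*}
r^2\mathcal L(Gr^{1/2})&=Gr^{1/2}\left[-3\lambda\cos^2\theta+(1-2\lambda)\sin^2\theta\right],\\
r^2\mathcal L(Gy^{1/2})&=-Gy^{1/2}\le-Gr^{1/2}\sin^2\theta,\\
r^2\mathcal L(Gq^\nu)&=\nu q^{\lambda'}\sin^\beta\theta\left[4\lambda+\tfrac{\kappa\nu}2\cos^2\theta\right],\\
r^2\mathcal L(q^{\lambda'})&=\lambda'q^{\lambda'}\left[4\lambda\sin^2\theta-\tfrac\kappa2(\beta-\nu)\cos^2\theta\right].
\end{align*}
The sum of the first two lines is at most $-2\lambda Gr^{1/2}$. The last bracket is strictly negative for small $\sin\theta$, and for all other angles the third line is at least $cq^{\lambda'}$. Thus, for a small fixed $\delta>0$, the function
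\begin{equation}
V=G\left(1-q^\nu+r^{1/2}+y^{1/2}\right)+\delta q^{\lambda'}
\label{Eq:V}
\end{equation}
satisfies
\begin{equation}
r^2\mathcal LV\le-c\,(Gr^{1/2}+q^{\lambda'}).
\label{Eq:strict}
\end{equation}

\emph{Step 4: the remaining drift terms.}
Let $\mathcal D$ denote the full It\^o drift along $(X,Y,R)$:
\[
\mathcal D=\mathcal L-\re v\,\partial_x-\im v\,\partial_y+\left(4q/r^2+C_0+3C_0k\right)R\,\partial_R .
\]
For $q\le1/2$, each monomial in Eq.~(\ref{Eq:V}) is at most $CV$ in absolute value. We also have
\[
R\,\partial_RV\le\lambda'V,\qquad qV\le Cq^{1-\nu}(Gr^{1/2}+q^{\lambda'}).
\]
Choose $q_*$ so small that, for $q\le q_*$, the term $4qR\,\partial_RV$ uses at most half of the margin in Eq.~(\ref{Eq:strict}).

Next, $|\partial_xV|\le CV/r$ and $\partial_yV=P/y+O(V/r)$, where
\[
0\le P=\beta G\left(1-q^\nu+r^{1/2}+y^{1/2}\right)+\tfrac12Gy^{1/2}\le CV .
\]
By Eq.~(\ref{Eq:inward}), $-(\im v)P/y\le LP$. Finally, $r^{1/2}V\le C(Gr^{1/2}+q^{\lambda'})$ for $r\le1$. Together these bounds give
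\begin{equation}
\mathcal DV\le\left[-c\,r^{-3/2}\one\{r\le1\}+C(1+1/r)+3C_0\lambda'k\right]V .
\label{Eq:DV}
\end{equation}
After $Y$ reaches $0$ it stays there. Then $V=\delta q^{\lambda'}$, and Eq.~(\ref{Eq:DV}) holds by the same computation without the $y$ derivatives.

\emph{Step 5: the vertical edges.}
We cancel the unbounded term $k$ against a second derivative, in the spirit of Zvonkin's transformation~\cite{Zvonkin}. Let
\[
\psi(x,R)=\sqrt{s(x)^2+R^2}-R .
\]
Using $s'^2=1-(\pi s/a)^2$ and $s''=-(\pi/a)^2s$, we find
\[
0\le\psi\le a,\qquad|\partial_x\psi|\le1,\qquad\partial_x^2\psi\ge k-2\pi/a,\qquad|R\,\partial_R\psi|\le\min(R,a).
\]
Since $R\le r/2$ and $Rk\le1$, it follows that $\mathcal D\psi\ge\frac\kappa2k-C(1+1/r)$. The function $\log(1+r^2)$ has bounded drift and bounded $x$ derivative. Define
\[
\varphi=\frac{6C_0\lambda'}{\kappa}\,\psi+2\log(1+r^2),\qquad U=Ve^{-\varphi}.
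\]
The terms containing $k$ now cancel, and
\begin{align*}
\mathcal DU&=e^{-\varphi}\left[\mathcal DV-V\mathcal D\varphi+\tfrac\kappa2V(\partial_x\varphi)^2-\kappa\,\partial_xV\,\partial_x\varphi\right]\\
&\le\left[-c\,r^{-3/2}\one\{r\le1\}+C(1+1/r)\right]U\le C_1U .
\end{align*}
So $e^{-C_1t}U_t$ is a nonnegative local supermartingale up to $\sigma\wedge\tau_*\wedge T$, both before and after $Y$ reaches $0$. It is continuous at that time. Optional stopping and Fatou's lemma give
\[
\EE[U_\sigma;\sigma<\infty]\le e^{C_1T}U_0\le C(\eps/|w|)^\lambda(1+|w|)^{-3}.
\]
Since $V_\sigma\ge\delta q_*^{\lambda'}$, we have $U_\sigma\ge c(1+|Z_\sigma|^2)^{-2}$. Equation~(\ref{Eq:reduction}) completes the proof.
\end{proof}

\subsection{Comparison with the unperturbed curve}

We now compare the trace with the SLE curve $\gamma$ driven by the same $W$.

\begin{lemma}\label{L:shadow}
For each regular $w$ there is a particle $Z$ of age $\tau_w$ such that the hyperbolic distance $\varrho_t$ between $Z_t$ and $\hat Z_t=g_t(w)-W_t$ satisfies
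\begin{equation}
1-e^{-\varrho_t}\le M\int_t^{\tau_w}\frac{dt'}{\hat Y_{t'}}.
\label{Eq:hyp}
\end{equation}
\end{lemma}

\begin{proof}
The integral is finite by Eq.~(\ref{Eq:regular}). Start a solution from $\hat Z_{\tau_w-\delta}$ at time $\tau_w-\delta$ and continue it to smaller $t$. The common real translation by $W$ preserves hyperbolic distance. The flow of the field $-2/w$ does not increase it, by the Schwarz-Pick lemma. Hence
\[
-\dot\varrho\le M/Y\le Me^{\varrho}/\hat Y,
\]
which gives Eq.~(\ref{Eq:hyp}) for this solution. We also have $Y\ge e^{-\varrho}\hat Y$ and $|Z-\hat Z|\le(e^\varrho-1)\hat Y$.

Choose $t_1<\tau_w$ at which the right side of Eq.~(\ref{Eq:hyp}) is less than $1$. As $\delta\to0$, the Arzel\`a-Ascoli theorem gives a subsequential limit on $[t_1,\tau_w)$. It is a solution, satisfies Eq.~(\ref{Eq:hyp}), and tends to $0$ at $\tau_w$. Any continuation down to $t=0$ is the required particle.
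\end{proof}

\begin{lemma}\label{L:embed}
Almost surely, for every interval $I\subset(0,T]$ of positive length there are a Borel set $E$, relatively compact in $\HH$ and with $\mu(E)>0$, a map $\Psi:E\to\Gamma(I)$, and a random $c_*>0$ such that
\begin{equation}
|\Psi(w)-\Psi(w')|\ge c_*|w-w'|\qquad(w,w'\in E).
\label{Eq:embed}
\end{equation}
\end{lemma}

\begin{proof}
Fix the Brownian path, and take $\Lambda$ from Lemma~\ref{L:occ} with $A=7+M$. By (F1), Lemma~\ref{L:regular} and countable additivity, for every sufficiently small $u_*\in(0,1)$ there are $t_0\ge0$ and a relatively compact Borel set $E$ of regular points, with $\mu(E)>0$, such that every $w\in E$ satisfies
\[
\tau_w\in I\cap[t_0+u_*/2,\ t_0+u_*]
\]
and obeys Eq.~(\ref{Eq:regular}) on all of $[t_0,\tau_w)$. Let $\Psi(w)$ be the position of the particle given by Lemma~\ref{L:shadow}.

Write $u=\tau_w-t$. For small $u_*$ and $t\ge t_0$, Eq.~(\ref{Eq:hyp}) gives
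\begin{equation}
|Z-\hat Z|\le\min\left(\tfrac12,\,4Mu^{2/5}\right)\hat Y,\qquad
|Z|\ge\tfrac12u^{3/5},\qquad
\left|\frac1Z-\frac1{\hat Z}\right|\le8Mu^{-1/5}.
\label{Eq:close}
\end{equation}
Since $|\hat Z_t|\le\osc_{[t,\tau_w]}W+2\sqrt u$, we may also assume that $|Z_t|<a$ for $t\ge t_0$. The only edge met during this time is then $x=0$.

Take $w,w'\in E$ with $\tau=\tau_w<\tau_{w'}$, and let $Z,Z'$ be their particles. On $[t_0,\tau]$ put
\[
\hat\Delta=\hat Z'-\hat Z\ne0,\qquad Q=\Delta/\hat\Delta .
\]
The function $Q$ is continuous, and $|Q_\tau|=|Z'_\tau/\hat Z'_\tau|\ge1/2$. Because $\tau_{w'}-t\ge u=\tau-t$, Eq.~(\ref{Eq:close}) yields
\[
\left|\frac2{ZZ'}-\frac2{\hat Z\hat Z'}\right|\le Cu^{-4/5}.
\]
Moreover, $|v'-v|\le L|\Delta|+2M\one\{|X|\le|\Delta|\}$. The differential equation in (\ref{Eq:Delta}) therefore gives
\begin{equation}
|\dot Q|\le Cu^{-4/5}|Q|+\frac{2M}{|\hat\Delta|}\,\one\{|X|\le|Q|\,|\hat\Delta|\}.
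\label{Eq:Q}
\end{equation}

Let $u_n=2^{-n}(\tau-t_0)$ for $n\ge0$. Cut the range $u_n/2\le u\le u_n$ into $\lceil u_n^{-1/5}\rceil$ equal pieces, each of length $\ell\le u_n^{6/5}$. On each piece $|\hat\Delta|$ varies by a bounded factor, since its logarithmic derivative is at most $2u^{-6/5}$ in absolute value. The Lipschitz constant of $X+W$ on the piece is at most $4(u_n/2)^{-3/5}+M\le A\ell^{-1/2}$. Integrating Eq.~(\ref{Eq:Q}) with the help of Lemma~\ref{L:occ}, we obtain on each piece
\[
\osc|Q|\le C\left(u_n^{-4/5}\ell+\Lambda\ell^{1/3}\right)\sup|Q|\le\omega_n\sup|Q|,
\qquad\omega_n=C(1+\Lambda)u_n^{2/5}.
\]
The sum of the $\omega_n$ over all pieces is at most $C(1+\Lambda)u_*^{1/5}$, which is less than $1/2$ for small $u_*$. Multiplying the inequalities $\inf|Q|\ge(1-\omega_n)\sup|Q|$ gives $|Q_{t_0}|\ge|Q_\tau|/2\ge1/4$.

On $[0,t_0]$ all these trajectories stay in one compact subset of $\HH$, by Eq.~(\ref{Eq:apriori}), the inequality $\dot Y\le LY$ and the condition $\tau_w-t_0\ge u_*/2$. Lemma~\ref{L:lip} bounds $|\Delta_{t_0}|$ by a constant times $|\Psi(w)-\Psi(w')|$. The logarithmic derivative of $\hat\Delta$ is bounded on this interval, so $|w-w'|$ is at most a constant times $|\hat\Delta_{t_0}|$. These constants are random but do not depend on $w,w'$. This proves Eq.~(\ref{Eq:embed}).

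For $\kappa\le4$ we have $\Psi(E)\subset\Gamma(I)$ by definition. For $\kappa>4$, remove from $E$ the countably many points whose images are isolated in $\Psi(E)$. This does not change $\mu(E)$. Distinct points of $E$ have distinct ages, so the remaining images lie in $\Gamma(I)$.
\end{proof}

\section{Results and Discussion}\label{SEC:results}

We begin with the fractal dimension. Let $N_\eps$ be the number of closed squares of the grid of mesh $\eps$ in $\overline\HH$ that meet $\Gamma_T$.

\begin{theorem}\label{Th:dim}
Let $\kappa>0$ and $T>0$, and let $b$ be admissible. In particular, $b$ may be any Henon landscape with any coupling $z\ge0$. Put $d=\min(2,1+\kappa/8)$.
\begin{itemize}
\item[(a)] Almost surely, for every interval $I\subset(0,T]$ of positive length, the Hausdorff and box dimensions of $\Gamma(I)$ both equal $d$.
\item[(b)] There are constants $c,C>0$, depending on $\kappa,b,T$, such that
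\[
c\,\eps^{-d}\le\EE N_\eps\le C\eps^{-d}\qquad(0<\eps\le1).
\]
Moreover, for each $\eta>0$ there is $C_\eta$ such that $\PP\{C_\eta^{-1}\le\eps^dN_\eps\le C_\eta\}\ge1-\eta$ for all $0<\eps\le1$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\kappa<8$, sum Eq.~(\ref{Eq:one}) over the centers of the squares. Since $|w|^{d-2}(1+|w|)^{-3}$ is integrable, this gives $\EE N_\eps\le C\eps^{-d}$. For $\kappa\ge8$ the same bound follows from Eq.~(\ref{Eq:apriori}). Markov's inequality and the Borel-Cantelli lemma along $\eps=2^{-n}$ show that the upper box dimension of $\Gamma_T$ is almost surely at most $d$.

The map $\Psi^{-1}$ of Lemma~\ref{L:embed} is Lipschitz, and $\mu(E)>0$. Hence the Hausdorff dimension satisfies $\dim_H\Gamma(I)\ge\dim_HE\ge d$. This proves (a).

For the lower bound in (b), let $D_m=\{w:|w|\le m,\ \im w\ge1/m\}$ and
\[
P_m(\eps)=(\mu\otimes\mu)\{(w,w')\in D_m^2:|w-w'|\le m\eps\}.
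\]
By Eq.~(\ref{Eq:embed}), $E$ can be partitioned into at most $N_\eps$ Borel sets of diameter at most $2\eps/c_*$. The Cauchy-Schwarz inequality shows that almost surely, for all large $m$,
\[
N_\eps P_m(\eps)\ge\mu(E)^2\ge1/m\qquad\text{for all }\eps\le1 .
\]
Choose a deterministic $m$ such that $N_\eps P_m(\eps)\ge1/m$ holds with probability at least $1-\eta/3$ for each $\eps\le1$. By (F2), $\EE P_m(\eps)\le C_m\eps^d$. Markov's inequality for $P_m(\eps)$ and for $N_\eps$ now gives the last assertion of (b). Taking $\eta=1/2$ gives the lower bound on the mean.
\end{proof}

At $z=0$, part (a) is the known formula~(\ref{Eq:d}). At $z>0$ it gives
\begin{equation}
D_F(z)-D_F(0)=0
\end{equation}
in place of the quadratic law of Ref.~\cite{NTC}. For $\kappa=2,\frac83,3,4$ the dimensions are $\frac54,\frac43,\frac{11}8,\frac32$ at every coupling. For these $\kappa$ the upper bound covers all particles, so no choice among the solutions of Eq.~(\ref{Eq:Langevin}) can raise the dimension. By part (b), the force does not even produce a logarithmic factor in the mean box count.

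Some restriction on the force is necessary. The unbounded field $b(w)=-2z/w$ turns Eq.~(\ref{Eq:flow}), after a change of time, into SLE with diffusivity $\kappa/(1+z)$.

We turn to conformal symmetry. The Henon coupling introduces the length
\[
\xi=\frac1{za}.
\]

\begin{theorem}\label{Th:cross}
Consider a Henon landscape with $z>0$.
\begin{itemize}
\item[(a)] For every $\kappa$, every $T$ and every noise path, $\Gamma_T\subset\{0\le y\le a+\frac{20}3\xi\}$.
\item[(b)] Let $\kappa\le4$. As $\sqrt T/\xi\to0$, the Hausdorff distance between $T^{-1/2}\Gamma_T$ and $T^{-1/2}\gamma[0,T]$ tends to zero in probability, uniformly over the landscapes.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $y_*$ be the smallest multiple of $a$ that exceeds $20\xi/3$, so that $2/y_*<0.3\,za$. The vertical velocity in Eq.~(\ref{Eq:Langevin}) is at most $2/y+z(0.2a-\tilde y)$. This tends to $2/y_*-0.3\,za<0$ as $y\uparrow y_*$. The velocity is therefore negative throughout a horizontal strip just below $y_*$, including on its vertical edges. No particle can cross this strip upwards.

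(b) After Brownian scaling we have $T=1$ and a force bounded by $M=3\sqrt T/\xi$, where $T$ in this formula is the original time. Fix the Brownian path and $\eta>0$. We show that the Hausdorff distance is at most $2\eta$ once $M$ is small enough, whatever the other properties of the force.

By continuity and compactness, the unperturbed trajectories from $\{w\in\overline\HH:\dist(w,\gamma[0,1])\ge\eta\}$ stay at distance at least some $r>0$ from $0$ during $[0,1]$. For a perturbed solution from the same point, the derivative of $|Z-\hat Z|$ is at most $4r^{-2}|Z-\hat Z|+M$ while $|Z-\hat Z|\le r/2$. For small $M$, Gronwall's inequality keeps it away from $0$. So $\Gamma_1$ lies within distance $\eta$ of $\gamma[0,1]$.

Conversely, by (F1) and Lemma~\ref{L:regular} there is a finite set of regular points that is $\eta$-dense in $\gamma[0,1]$. For small $M$, Eq.~(\ref{Eq:hyp}) at $t=0$ places a particle within distance $\eta$ of each of them.
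\end{proof}

For SLE the law of $T^{-1/2}\gamma[0,T]$ does not depend on $T$. By part (a), the height of $T^{-1/2}\Gamma_T$ tends to zero as $T\to\infty$. Thus scale invariance, and with it conformal invariance, fails for every $z>0$. By part (b), for $\kappa\le4$ the trace does reach heights proportional to $\xi$ with high probability. So when $a\le\xi$, the height in part (a) has the correct order.

The simulations of Ref.~\cite{NTC} use $a=10^{-3}$, $T=0.3$ and $z\le64$, for which $\sqrt T/\xi<0.04$. Our theorems concern the continuum equation, and they do not identify the cause of the slopes measured there with a finite time step. They do show that those slopes are not a $z$-dependent fractal dimension of the continuum trace.

\section{Conclusion}\label{SEC:conc}

We have determined the fractal dimension of SLE in the Henon-percolation landscape. It is $\min(2,1+\kappa/8)$ for every coupling and every arrangement of stable and unstable scatterers, and the mean box count follows this exponent up to constant factors. The same is true for all admissible forces. The scatterers break conformal symmetry through the length $\xi=1/(za)$. In the dilute phase the trace is close to SLE well below this length, and for every $\kappa$ it stays below height $a+20\xi/3$.

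The trace has been treated here as a set. We have not shown that it is a continuous curve, nor that $\eps^dN_\eps$ converges. The size of the corrections to the left passage probability also remains to be determined.

\end{document}
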